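\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nor}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\unu}{u^\nu}
\newcommand{\ub}{\bar u}
\newcommand{\pOmega}{\partial\Omega}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\mathsf{Re}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Background Flows and Layer Separation]{A Background Flow Proof of the Layer Separation Bound for Navier-Stokes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\unu$ be a Leray-Hopf solution of the Navier-Stokes equation in a periodic channel with no-slip walls, in dimension $2$ or $3$, starting near the constant flow $Ae_1$. Vasseur and Yang proved that $\nor{\unu(T)-Ae_1}_{L^2}^2\lesssim A^3T$, up to errors that vanish with the viscosity and the initial perturbation, and they extended this bound to Lipschitz shear flows. Their proof goes through a weak-type estimate on the boundary vorticity. We prove the full theorem by testing the equation against one steady shear flow, following the background method of Hopf and of Doering and Constantin. The estimates need only the energy inequality, a one-dimensional Poincar\'e inequality and Gr\"onwall's lemma. The constants are explicit, and a logarithm of the Reynolds number disappears from the remainder. Weak inviscid limits in the unit channel satisfy $\nor{u^\infty(T)-Ae_1}_{L^2}^2\le A^3T$, which excludes some of the Euler solutions built by convex integration.
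\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $d\in\{2,3\}$ and let $\Omega=(\R/\Z)^{d-1}\times(0,1)$ be the unit periodic channel. A fluid of viscosity $\nu>0$ that sticks to the two walls has a velocity $\unu$ and a pressure $P^\nu$, both periodic, which solve
\begin{equation}\label{eqn:nse}\tag{$\mathrm{NSE}_\nu$}
\begin{cases}
\partial_t\unu+\unu\cdot\nabla\unu+\nabla P^\nu=\nu\Delta\unu & \text{in }(0,T)\times\Omega,\\
\div\unu=0 & \text{in }(0,T)\times\Omega,\\
\unu=0 & \text{on }(0,T)\times\pOmega.
\end{cases}
\end{equation}
For $A>0$, the field $\ub=Ae_1$ is a steady Euler flow that slips along the walls. The inviscid limit problem asks whether $\unu\to\ub$ when $\nu\to0$ and $\unu(0)\to\ub$ in $L^2(\Omega)$. By Kato's criterion \cite{Kato}, this happens exactly when the energy dissipated within a distance of order $\nu$ from the walls tends to zero; see \cite{TemamWang,Wang01,Kelliher} for variants.

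For the Euler equation, weak solutions can leave $\ub$. Adapting a convex integration construction of Sz\'ekelyhidi \cite{Szekelyhidi}, Vasseur and Yang \cite[Proposition 1.1]{VY} obtained, for each $\kappa\in(0,2)$, a weak solution $v$ with $v(0)=Ae_1$ and
\begin{equation}\label{eqn:convex}
\nor{v(T)-Ae_1}_{L^2(\Omega)}^2=\kappa A^3T,\qquad 0<T<1/(2A).
\end{equation}
They call such a departure \emph{layer separation}. Their main theorem \cite[Theorem 1.2]{VY} says that Leray-Hopf solutions of \eqref{eqn:nse} never separate faster than this, up to a constant factor and vanishing errors. The purpose of this note is to give a short proof of that theorem, in the following slightly stronger form. Here $\Re=A/\nu$ is the Reynolds number.

\begin{theorem}\label{thm:constant}
Let $A,\nu,T>0$ and $\ub=Ae_1$. Every Leray-Hopf solution of \eqref{eqn:nse} in the unit channel of dimension $2$ or $3$ satisfies
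\begin{align*}
&\nor{\unu(T)-\ub}_{L^2(\Omega)}^2+\frac\nu2\nor{\nabla\unu}_{L^2((0,T)\times\Omega)}^2\\
&\qquad\le4\nor{\unu(0)-\ub}_{L^2(\Omega)}^2+16A^3T+12A^2\Re^{-1}.
\end{align*}
\end{theorem}

Leray-Hopf solutions are recalled in Definition \ref{def:LH}, and general shear flows are covered by Theorem \ref{thm:main} below. In \cite{VY} the last term is $CA^2\Re^{-1}\log(2+\Re)$. The order $A^2\Re^{-1}$ cannot be lowered (Appendix \ref{app}). In the inviscid limit, the same argument gives a better leading constant.

\begin{corollary}\label{cor:limit}
Let $\unu$ be Leray-Hopf solutions in the unit channel. Suppose that, along a sequence $\nu\to0$, we have $\unu(0)\to Ae_1$ strongly in $L^2(\Omega)$ and $\unu\rightharpoonup u^\infty$ weakly in $L^2((0,T)\times\Omega)$. Then
\[
\nor{u^\infty(t)-Ae_1}_{L^2(\Omega)}^2\le A^3t\qquad\text{for almost every }t\in(0,T).
\]
\end{corollary}

This is \cite[Corollary 1.3]{VY} with the universal constant equal to $1$. Vasseur and Yang ask whether the solutions in \eqref{eqn:convex} arise as such limits. The corollary shows that those with $1<\kappa<2$ do not. We do not claim that the threshold $1$ is sharp.

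\medskip
\paragraph*{\it Layer separation through boundary vorticity}
The proof in \cite{VY} follows the evolution of $\nor{\unu-\ub}_{L^2}^2$. Since $\ub$ does not vanish on the walls, this produces a boundary integral of the vorticity, which the energy does not directly control. To handle it, the authors prove an $L^{3/2,\infty}$ estimate for local averages of the boundary vorticity. This uses boundary regularity for the evolutionary Stokes system, an anisotropic Sobolev embedding, a parabolic Calder\'on-Zygmund decomposition and the maximal function. The estimate degenerates at $t=0$, so a short initial interval is treated separately by comparison with a Prandtl layer. The later extensions to curved domains \cite{VY2} and to outflow boundaries \cite{YMMV} also rest on local boundary estimates and a Calder\'on-Zygmund decomposition.

None of these steps is needed here. The local vorticity estimate \cite[Theorem 1.4]{VY} is of independent interest, and we neither use it nor reprove it.

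\medskip
\paragraph*{\it Layer separation through a background flow}
We compare $\unu$ with a steady flow that vanishes on the walls. For $\ub=Ae_1$ and small $\delta$, it is
\[
\phi=A\min\Bigl\{1,\frac{x_d}\delta,\frac{1-x_d}\delta\Bigr\}e_1.
\]
The evolution of $\nor{\unu-\phi}_{L^2}^2$ then contains no boundary integral. The transport term is quadratic in $\unu$ and is supported within distance $\delta$ of the walls. Poincar\'e's inequality bounds it by $\frac12A\delta\nor{\nabla\unu}_{L^2}^2$, so the dissipation absorbs it when $\delta=\nu/A$. What remains is a multiple of $\nu\nor{\nabla\phi}_{L^2}^2=2A^3$ per unit time, and this is the rate of layer separation. Replacing $\phi$ by $\ub$ at the two endpoints in time costs a multiple of $A^2\delta=A^2\Re^{-1}$.

The technique is classical. Background flows with a thin boundary layer go back to Hopf \cite{Hopf}. The closest earlier argument is that of Doering and Constantin \cite{DC92,DC94}. They used a piecewise linear profile, with layers of width proportional to viscosity over speed, and the same absorption, to bound the long-time average of the dissipation in Couette flow by the cube of the wall speed. See Wang \cite{Wang97} for more general boundary driven flows, and Seis \cite{Seis} for a derivation by averaging the momentum flux over a layer. Inserting a corrector of width $O(\nu)$ in the relative energy is also the idea of Kato's proof \cite{Kato}. The contribution of this note is the observation that this computation, carried out on a finite time interval around $\ub$, gives the whole theorem of \cite{VY} at every Reynolds number. We are not aware of an earlier proof of that theorem along these lines.

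\medskip
\paragraph*{\it General case}
Now let $\Omega=(\R/W\Z)^{d-1}\times(0,H)$ with $W,H>0$. By a \emph{shear flow} we mean a Lipschitz vector field that depends only on $x_d$ and whose $d$-th component is zero. These are the static shear flows with bounded vorticity of \cite{VY}.

\begin{theorem}[General Shear Flow]\label{thm:main}
Let $d\in\{2,3\}$, let $\ub$ be a shear flow in $\Omega$, and put
\[
G=\nor{\nabla\ub}_{L^\infty(\Omega)},\qquad A=\nor{\ub}_{L^\infty(\pOmega)}.
\]
For all $\nu,T>0$, every Leray-Hopf solution of \eqref{eqn:nse} satisfies
\begin{align*}
&\sup_{0\le t\le T}\Bigl\{\nor{\unu(t)-\ub}_{L^2(\Omega)}^2+\frac\nu2\nor{\nabla\unu}_{L^2((0,t)\times\Omega)}^2\Bigr\}\\
&\qquad\le e^{GT}\Bigl\{4\nor{\unu(0)-\ub}_{L^2(\Omega)}^2+2\nu G^2T\abs\Omega+8A^3T\abs\pOmega+6A\nu\abs\pOmega\Bigr\}.
\end{align*}
\end{theorem}

With $\Re=AH/\nu$ and $E=\nor\ub_{L^2(\Omega)}^2$, the upper bound for the same quantity in \cite[Theorem 1.5]{VY} is
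\begin{align*}
e^{2GT}\Bigl\{&4\nor{\unu(0)-\ub}_{L^2(\Omega)}^2+2\nu G^2T\abs\Omega+CA^3T\abs\pOmega\max\{H/W,1\}^2\\
&+CA^2\abs\Omega\Re^{-1}\log(2+\Re)+2\Re^{-1}E\Bigr\}.
\end{align*}
Since $6A\nu\abs\pOmega=12A^2\abs\Omega\Re^{-1}$ and $12<18\log2$, Theorem \ref{thm:main} implies that result with $C=18$. It also halves the exponent and removes the aspect ratio, the logarithm and the term containing $E$.

Section \ref{sec:prelim} records the relative energy inequality. Section \ref{sec:background} constructs the background flow and estimates the transport term. The theorems and the corollary are deduced in Section \ref{sec:main}. The appendix, which is not used in the proofs, shows that the remainder has the right order.

\section{Notation and Preliminaries}\label{sec:prelim}

From now on we write $u=\unu$, and $\nor\cdot$ and $(\cdot,\cdot)$ denote the norm and inner product of $L^2(\Omega)$. Points are written $x=(y,z)$, with $y\in(\R/W\Z)^{d-1}$ and $z=x_d$. A shear flow is regarded as a function of $z\in[0,H]$, and a prime denotes its derivative. Shear flows are divergence free. We have $\abs{\ub'}\le G$, $\abs\pOmega=2W^{d-1}$ and $\abs\Omega=\frac H2\abs\pOmega$.

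\begin{definition}[Leray-Hopf Solution]\label{def:LH}
A Leray-Hopf solution of \eqref{eqn:nse} is a divergence-free field $u\in C_{\mathrm w}([0,T];L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$ such that, for every $t\in[0,T]$,
\begin{gather}
\nor{u(t)}^2+2\nu\int_0^t\nor{\nabla u}^2\dd s\le\nor{u(0)}^2,\label{eqn:energy}\\
(u(t),\phi)-(u(0),\phi)=\int_0^t(u\otimes u-\nu\nabla u,\nabla\phi)\dd s\label{eqn:weak}
\end{gather}
for all divergence-free $\phi\in C_c^\infty(\Omega;\R^d)$.
\end{definition}

As usual, we work with the weakly continuous representative, for which \eqref{eqn:energy} and \eqref{eqn:weak} hold at every time once they hold at almost every time.

\begin{lemma}[Relative Energy]\label{lem:relative}
Let $\phi$ be a shear flow with $\phi(0)=\phi(H)=0$, and let $w=u-\phi$. For every $t\in[0,T]$,
\[
\nor{w(t)}^2+2\nu\int_0^t\nor{\nabla u}^2\dd s\le\nor{w(0)}^2+\int_0^t\bigl[2\nu(\partial_zu,\phi')-2(u_du,\phi')\bigr]\dd s.
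\]
\end{lemma}

\begin{proof}
The field $\phi$ is a limit in $H^1$ of smooth shear flows compactly supported in $0<z<H$. Moreover $u\otimes u-\nu\nabla u\in L^1(0,T;L^2(\Omega))$, because $H^1(\Omega)\subset L^4(\Omega)$. Hence \eqref{eqn:weak} holds for $\phi$, and it reads
\[
(u(t),\phi)-(u(0),\phi)=\int_0^t(u_du-\nu\partial_zu,\phi')\dd s.
\]
Subtract twice this identity from \eqref{eqn:energy}, and add $\nor\phi^2$ to both sides.
\end{proof}

\section{Energy Estimate around a Background Flow}\label{sec:background}

For $0<\delta\le H/2$, let $\Gamma_\delta$ be the set of points of $\Omega$ at distance at most $\delta$ from $\pOmega$, so that $\abs{\Gamma_\delta}=\delta\abs\pOmega$. Define the corrector
\[
b(z)=\begin{cases}
\bigl(1-\frac z\delta\bigr)_+\,\ub(0)+\bigl(1-\frac{H-z}\delta\bigr)_+\,\ub(H)&\text{if }\delta<H/2,\\[4pt]
\bigl(1-\frac zH\bigr)\,\ub(0)+\frac zH\,\ub(H)&\text{if }\delta=H/2.
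\end{cases}
\]
The second line serves for small Reynolds numbers, when the two layers fill the channel. In both cases $b$ is a shear flow that equals $\ub$ on the walls, and
\begin{equation}\label{eqn:b}
\abs b\le A\,\mathbf 1_{\Gamma_\delta},\qquad\abs{b'}\le\frac A\delta\,\mathbf 1_{\Gamma_\delta}.
\end{equation}
The background flow is $\phi=\ub-b$.

\begin{proposition}\label{prop:key}
Let $0<\delta\le H/2$, $\phi=\ub-b$ and $w=u-\phi$. For every $t\in[0,T]$,
\begin{align*}
&\nor{w(t)}^2+\Bigl(2\nu-\frac{A\delta}2\Bigr)\int_0^t\nor{\nabla u}^2\dd s\\
&\qquad\le\nor{w(0)}^2+G\int_0^t\nor w^2\dd s+2\nu\int_0^t(\partial_zu,\ub'-b')\dd s.
\end{align*}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:relative}, it suffices to show that at almost every time
\begin{equation}\label{eqn:transport}
2\abs{(u_du,\ub')}\le G\nor w^2,\qquad2\abs{(u_du,b')}\le\frac{A\delta}2\nor{\nabla u}^2.
\end{equation}
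For both we use that, if $v,\xi\in\R^d$ and $\xi_d=0$, then
\begin{equation}\label{eqn:algebra}
2\abs{v_d}\,\abs{v\cdot\xi}\le2\abs{v_d}\,\abs{v-v_de_d}\,\abs\xi\le\abs v^2\abs\xi.
\end{equation}

\smallskip
\noindent\textbf{Step 1. The interior shear.}
The function $m(z)=\int u_d(y,z)\dd y$ belongs to $H^1_0(0,H)$. By incompressibility and periodicity, $m'=-\sum_{i<d}\int\partial_iu_i\dd y=0$. So $m=0$, and
\[
(u_d\phi,\ub')=\int_0^Hm\,\phi\cdot\ub'\dd z=0.
\]
Since $u=w+\phi$ and $u_d=w_d$, it follows that $(u_du,\ub')=(w_dw,\ub')$. Now \eqref{eqn:algebra} gives the first bound in \eqref{eqn:transport}.

\smallskip
\noindent\textbf{Step 2. The boundary layer.}
Since $u(y,0)=0$, the Cauchy-Schwarz inequality gives $\abs{u(y,z)}^2\le z\int_0^\delta\abs{\partial_zu(y,\zeta)}^2\dd\zeta$ for $0<z<\delta$. Integrate this in $y$ and $z$, and do the same at the upper wall. The two layers have disjoint interiors, so
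\[
\int_{\Gamma_\delta}\abs u^2\dd x\le\frac{\delta^2}2\nor{\nabla u}^2.
\]
Together with \eqref{eqn:algebra} and \eqref{eqn:b}, this yields
\[
2\abs{(u_du,b')}\le\frac A\delta\int_{\Gamma_\delta}\abs u^2\dd x\le\frac{A\delta}2\nor{\nabla u}^2.\qedhere
\]
\end{proof}

\section{Proof of the Main Results}\label{sec:main}

It remains to choose $\delta$ and to bound the viscous term in Proposition \ref{prop:key}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta=\min\{\nu/A,H/2\}$, with $\delta=H/2$ if $A=0$. Then $A\delta\le\nu$, so the coefficient of the dissipation in Proposition \ref{prop:key} is at least $\frac32\nu$. We claim that
\begin{align*}
2\nu\abs{(\partial_zu,\ub')}&\le\nu\nor{\nabla u}^2+\nu G^2\abs\Omega,\\
2\nu\abs{(\partial_zu,b')}&\le\frac\nu4\nor{\nabla u}^2+4A^3\abs\pOmega.
\end{align*}
The first line is Young's inequality. So is the second when $\delta<H/2$, because then $\delta=\nu/A$ and \eqref{eqn:b} gives $\nu\nor{b'}^2\le\nu A^2\delta^{-1}\abs\pOmega=A^3\abs\pOmega$. When $\delta=H/2$, the vector $b'$ is constant, and $(\partial_zu,b')=0$ because $u$ vanishes on both walls. This proves the claim.

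Set
\[
Y(t)=\nor{w(t)}^2+\frac\nu4\int_0^t\nor{\nabla u}^2\dd s,\qquad M=\nu G^2\abs\Omega+4A^3\abs\pOmega.
\]
The function $Y$ is bounded and measurable on $[0,T]$. By Proposition \ref{prop:key} and the claim, it satisfies $Y(t)\le\nor{w(0)}^2+MT+G\int_0^tY\dd s$. Gr\"onwall's lemma gives
\[
Y(t)\le e^{GT}\bigl(\nor{w(0)}^2+MT\bigr),\qquad0\le t\le T.
\]
Finally, $u-\ub=w-b$. Using this at time $t$ and then at time $0$, we obtain
\begin{align*}
\nor{u(t)-\ub}^2+\frac\nu2\int_0^t\nor{\nabla u}^2\dd s&\le2Y(t)+2\nor b^2\\
&\le e^{GT}\bigl(4\nor{u(0)-\ub}^2+2MT+6\nor b^2\bigr).
\end{align*}
By \eqref{eqn:b}, $\nor b^2\le A^2\delta\abs\pOmega\le A\nu\abs\pOmega$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Apply Theorem \ref{thm:main} with $W=H=1$ and $\ub=Ae_1$. Then $G=0$, $\abs\pOmega=2$ and $A\nu=A^2\Re^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
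This time we spend all of the dissipation. For $\nu<A/4$, take $\delta=2\nu/A<1/2$. In Proposition \ref{prop:key}, the coefficient of the dissipation is then $\nu$, and $\ub'=0$. By \eqref{eqn:b}, $\nu\nor{b'}^2\le A^3$ and $\nor b^2\le4A\nu$. Hence $2\nu\abs{(\partial_zu,b')}\le\nu\nor{\nabla u}^2+A^3$, and the proposition gives $\nor{w(t)}^2\le\nor{w(0)}^2+A^3t$. By the triangle inequality,
\[
\nor{\unu(t)-Ae_1}\le\sqrt{A^3t}+\nor{\unu(0)-Ae_1}+4\sqrt{A\nu}.
\]
The last two terms tend to zero. By weak lower semicontinuity, for every interval $I\subset(0,T)$,
\[
\int_I\nor{u^\infty(t)-Ae_1}^2\dd t\le\int_IA^3t\dd t.
\]
Lebesgue's differentiation theorem gives the result.
\end{proof}

\appendix

\section{Optimality of the Viscous Remainder}\label{app}

The laminar solution shows that the term $A^2\Re^{-1}$ in Theorem \ref{thm:constant} cannot be replaced by $A^2\,o(\Re^{-1})$, however large the coefficient of $A^3T$ is taken.

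\begin{proposition}
For every $K>0$ there is $c>0$ with the following property. Whenever $\Re=A/\nu\ge1$, there are a time $T>0$ and a Leray-Hopf solution in the unit channel with $u(0)=Ae_1$ and
\[
\nor{u(T)-Ae_1}^2\ge KA^3T+cA^2\Re^{-1}.
\]
\end{proposition}

\begin{proof}
Let $\theta$ solve $\partial_t\theta=\nu\partial_z^2\theta$ on $(0,1)$, with zero boundary values and initial value $1$. Then $u=A\theta(t,z)e_1$ is a Leray-Hopf solution with zero pressure. Expanding in a sine series, we find for $\nu T\le1$ that
\[
\nor{u(T)-Ae_1}^2=\frac{8A^2}{\pi^2}\sum_{n\ge1\text{ odd}}\frac{(1-e^{-n^2\pi^2\nu T})^2}{n^2}\ge c_0A^2\sqrt{\nu T}.
\]
Here $c_0>0$ is an absolute constant, obtained by keeping only the terms with $n\ge(\nu T)^{-1/2}$. Let $\varepsilon=\min\{1,c_0/(2K)\}$ and $T=\varepsilon^2\nu/A^2$. Then $\nu T=\varepsilon^2\Re^{-2}\le1$, and
\[
\nor{u(T)-Ae_1}^2-KA^3T\ge(c_0\varepsilon-K\varepsilon^2)A\nu\ge\frac{c_0\varepsilon}2A^2\Re^{-1}.\qedhere
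\]
\end{proof}

\end{document}
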